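\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\kk}{\mathsf k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wH}{\widetilde H}
\newcommand{\newterm}{\textsf}

\title{The homotopy type of a toric exceptional collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

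\begin{document}

\begin{abstract}
Favero and Huang conjectured that the homotopy path algebra of any full strong exceptional collection of line bundles on a proper toric stack has a torus as its geometric realization, up to homotopy. We prove that this is true over $\ZZ$ and false over every field. Over a field $\kk$, the realization always has the fundamental group of the torus and a $\kk$-acyclic universal cover, but the homology of the cover can have torsion. As applications, we extend Bondal--Ruan homological mirror symmetry to every such collection over $\ZZ$, using a thickened torus, and show that the minimal resolution of the diagonal is cellular with no directability hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondal and Ruan \cite{Bon06} discovered that a certain finite set of line bundles on a toric variety can be read off from a hyperplane arrangement on a real torus $\TT^n$. This observation grew into the coherent-constructible correspondence \cite{FLTZ11,Kuw20}. Favero and Huang \cite{FH25} recast it in terms of homotopy path algebras (HPAs). The endomorphism algebra $A$ of a collection of line bundles on a toric stack $\XX$ is an HPA, and its geometric realization $X_A$ is the classifying space of the category of monomial maps between the line bundles.

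When the Bondal--Ruan line bundles form a full strong exceptional collection (FSEC), \cite[Theorem 1.4]{FH25} gives equivalences
\[
D(\XX)\cong D(A)\cong DSh_{S^{tr}}(X_A)\cong DSh_S(\TT^n)
\]
and shows that $X_A\simeq\TT^n$. It also gives a minimal cellular resolution of the diagonal when $A$ is directable. The first of the two conjectures closing \cite[\S6]{FH25} predicts that $X_A$ is a homotopy torus for \emph{every} FSEC of line bundles on a proper toric stack.

The Bondal--Ruan collection has since been used to construct short resolutions \cite{HHL24} and minimal resolutions \cite{FS24,Han26}. Yang \cite{Ya26} treats shifted arrangements, shows that their dual complexes are homotopy tori, and compares them with $X_A$. Favero and Layeghi \cite{FL24} characterize Koszulity of graded HPAs. To our knowledge, however, the homotopy type of $X_A$ for a general FSEC has remained open. A general FSEC comes with no arrangement, so the torus has to be found in some other way. Our main result does this.

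\begin{theorem}\label{thm:main}
Let $\XX$ be a smooth proper toric DM stack of dimension $n$ over a field $\kk$. Let $\Theta$ be any FSEC of line bundles on $\XX$ and let $A$ be its HPA.
\begin{enumerate}
\item We have $\pi_1(X_A)\cong\ZZ^n$, and the universal cover of $X_A$ is $\kk$-acyclic.
\item If $\Theta$ is an FSEC over every field, for instance if it is one over $\ZZ$, then $X_A\simeq\TT^n$.
\item Whenever $X_A\simeq\TT^n$ and $m$ is large, the thickened torus $\TT^n\times\mathbb D^m$ has a stratification $S$ with contractible strata such that
\[
D(\XX)\cong D(A)\cong DSh_{S^{tr}}(X_A)\cong DSh_S(\TT^n\times\mathbb D^m).
\]
\item The minimal bimodule resolution of $A$ is cellular. It is supported on a finite CW complex with fundamental group $\ZZ^n$ and $\kk$-acyclic universal cover.
\end{enumerate}
\end{theorem}

Part (2) proves the conjecture over $\ZZ$. It is natural to hope that its extra hypothesis is only an artifact of the proof. This is not so, even for smooth projective varieties over $\mathbb C$.

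\begin{theorem}\label{thm:counter}
Let $\kk$ be a field and $L$ a finite $\kk$-acyclic simplicial complex. There are a smooth projective toric variety over $\kk$, an FSEC of line bundles on it with HPA $A$, and an integer $s$, such that the universal cover of $X_A$ satisfies
\[
\wH_q(\widetilde{X_A};\ZZ)\cong\bigoplus_{\mathbb N}\wH_{q-s}(L;\ZZ)\qquad\text{for all }q.
\]
In particular, over every field there is such an $X_A$ which is not aspherical.
\end{theorem}

This also disproves, over fields, the last assertion of the second conjecture of \cite[\S6]{FH25}, that $X_A$ is a homotopy torus exactly when $\XX$ is toric. In the positive direction, a smooth complex projective variety must be toric if it has an FSEC of line bundles whose algebra is an HPA (Proposition~\ref{prop:toric}).

In the Bondal--Ruan case \cite{FH25} obtains $m=0$ in (3). In general the disc cannot be dropped (Example~\ref{ex:disc}), and we do not determine the least possible $m$. Also, the complex in (4) is built by homotopy theory and is less explicit than a Morse complex.

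The main step is to show that a certain periodic poset is simply connected. For this we use the principle that push-down along a covering commutes with Auslander--Reiten translation, which goes back to Bongartz and Gabriel \cite{BG82,Ga81}. Repeated anticanonical twists then lift larger and larger parts of the poset to its universal cover. The counterexample compares two FSECs on a blow-up of a product of projective spaces, arranged so that only one pair of line bundles can have higher extensions.

\section{Notation and conventions}

\subsection{Toric stacks}
Our stacks come from complete simplicial stacky fans \cite{BCS05} of dimension $n\ge1$. As in \cite[\S5]{FH25}, the generic stabilizer is trivial. The fan defines a stack over any base ring, so it makes sense to ask whether a given collection is an FSEC over another field. If there are $r$ rays, we have an exact sequence
\[
0\to M\to\ZZ^r\xrightarrow{\mu}\operatorname{Pic}\XX\to0 .
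\]
Order $\ZZ^r$ componentwise and put $\one=(1,\dots,1)$. Each $a\in\ZZ^r$ gives a line bundle $\OO(a)$, equivariant for the torus $T=\operatorname{Spec}\kk[M]$. Write $D(\XX)$ and $D^T(\XX)$ for the bounded derived categories of coherent and of equivariant coherent sheaves. We use the following standard facts; see e.g.\ \cite{BH09} for the cohomology of line bundles.
\begin{enumerate}
\item[(T1)] If $a\le b$, then $R\Hom_T(\OO(a),\OO(b))=\kk\cdot x^{b-a}$. Otherwise $\Hom_T(\OO(a),\OO(b))=0$.
\item[(T2)] $\Ext^i(\OO(a),F)=\bigoplus_{u\in M}\Ext^i_T(\OO(a+u),F)$ for $F\in D^T(\XX)$, and this space is finite dimensional.
\item[(T3)] $-\otimes\OO(-\one)[n]$ is a Serre functor of $D^T(\XX)$.
\end{enumerate}

\subsection{Posets}
The order complex of a poset $\Lambda$ is $K(\Lambda)$, and topological terms applied to $\Lambda$ refer to $K(\Lambda)$. Our posets have chains of bounded length, and all sets $\Lambda_{\le p}$ and $\Lambda_{\ge p}$ are finite.

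A \newterm{$\Lambda$-module} is a contravariant functor from $\Lambda$ to vector spaces, of finite total dimension. Let $D(\Lambda)$ be the bounded derived category. For a convex subset $Q$, let $\kk_Q$ be the constant functor on $Q$ extended by zero. The indecomposable projectives and injectives are $P_p=\kk_{\Lambda_{\le p}}$ and $I_p=\kk_{\Lambda_{\ge p}}$. The global dimension is finite, so the Nakayama functor $P_p\mapsto I_p$ induces a Serre functor $\nu$ of $D(\Lambda)$.

The derived colimit $C_*(\Lambda;V)$ of a module $V$ is the complex with terms $\bigoplus_{p_0<\dots<p_i}V(p_i)$. If $Q$ is downward closed, then $C_*(\Lambda;\kk_Q)$ is the simplicial chain complex of $K(Q)$.

\subsection{Sheaves}
For a stratification $S$ of $B$, let $Sh_S(B)$ be the category of $S$-constructible sheaves with finite dimensional stalks, and $DSh_S(B)$ its bounded derived category. We write $D^b_S(B)$ for the full subcategory of the bounded derived category of all sheaves whose objects have cohomology in $Sh_S(B)$.

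\section{Toric HPAs}\label{sec:toric}

\subsection{The poset of a collection}
Let $\Theta\subset\operatorname{Pic}\XX$ be an FSEC over $\kk$ with HPA $A$, and set
\[
\Lambda:=\mu^{-1}(\Theta)\subset\ZZ^r .
\]
The lattice $M$ acts freely on $\Lambda$. The quotient category has objects $\Theta$ and monomials as morphisms, so it is the path category of $A$. Hence
\begin{equation}\label{eq:cover}
K(\Lambda)\to X_A\quad\text{is a Galois covering with group }M.
\end{equation}
For any $a\in\ZZ^r$, put $\Lambda_{\le a}=\{p\in\Lambda:p\le a\}$.

\begin{lemma}\label{lem:tilt}
The functor $\Phi\colon D^T(\XX)\to D(\Lambda)$ given by $\Phi(F)(p)=R\Hom_T(\OO(p),F)$ is an equivalence, and $\Phi\OO(p)=P_p$ for $p\in\Lambda$. Moreover:
\begin{enumerate}
\item $H^0\Phi\OO(a)=\kk_{\Lambda_{\le a}}$ for all $a\in\ZZ^r$;
\item $\nu\Phi(F)\cong\Phi(F\otimes\OO(-\one))[n]$;
\item $C_*(\Lambda;\Phi F)\cong F|_1$ naturally in $F$, where $F|_1$ is the fiber at the identity of $T$.
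\end{enumerate}
\end{lemma}
\begin{proof}
By (T1), (T2) and strongness, $P_p\mapsto\OO(p)$ extends to a fully faithful functor $\Psi$ on bounded complexes of projectives, that is, on $D(\Lambda)$. Its right adjoint is $\Phi$. If $\Phi F=0$, then $F=0$ by (T2) and fullness. So $\Phi$ and $\Psi$ are inverse equivalences.

Now (1) follows from (T1), and (2) from (T3) and uniqueness of Serre functors. For (3), the functors $\Psi(-)|_1$ and $\operatorname{colim}$ agree on projectives. Indeed, both send $P_p$ to $\kk$ and each inclusion $P_p\to P_q$ to the identity, since monomials take the value $1$ at the identity of $T$.
\end{proof}

\begin{corollary}\label{cor:local}
\begin{enumerate}
\item If $\Ext^{>0}(\theta,\OO(a))=0$ for all $\theta\in\Theta$, then $\Lambda_{\le a}$ is $\kk$-acyclic.
\item If $b\in\Lambda$ is maximal, then $\Lambda_{<b}$ has the $\kk$-homology of $S^{n-1}$.
\end{enumerate}
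\end{corollary}
\begin{proof}
In (1) we have $\Phi\OO(a)=\kk_{\Lambda_{\le a}}$, so Lemma~\ref{lem:tilt}(3) applies. In (2), the module $I_b=\Phi\OO(b-\one)[n]$ is simple. Hence $C_*(\Lambda_{\le b},\Lambda_{<b})=C_*(\Lambda;I_b)\cong\kk[n]$, while $K(\Lambda_{\le b})$ is a cone.
\end{proof}

\subsection{The universal cover}

\begin{proposition}\label{prop:acyclic}
The poset $\Lambda$ is $\kk$-acyclic. In particular, it is connected.
\end{proposition}
\begin{proof}
Consider the direct system $V_j=\Phi\OO(j\one)$, with maps induced by $x^{\one}$. These maps are isomorphisms on the fiber at $1$. By Lemma~\ref{lem:tilt}(3), the limit $\varinjlim_j H_*(\Lambda;V_j)$ is $\kk$, in degree $0$.

Each $p\in\Lambda$ satisfies $p\le j\one$ for large $j$. So by (T1), $\varinjlim_jH^t(V_j)$ is the constant functor $\kk_\Lambda$ for $t=0$ and vanishes for $t\neq0$. Pass to the limit in the bounded spectral sequences $H_s(\Lambda;H^tV_j)\Rightarrow H_{s-t}(\Lambda;V_j)$. This gives $H_*(\Lambda;\kk)=\kk$.
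\end{proof}

\begin{proposition}\label{prop:pi1}
The poset $\Lambda$ is simply connected.
\end{proposition}
\begin{proof}
The universal cover of $K(\Lambda)$ is the order complex of a poset $\widetilde\Lambda$, whose relations are the lifted edges. Let $c\colon\widetilde\Lambda\to\Lambda$ be the projection. If $c(\tilde p)=p$, then $c$ maps $\widetilde\Lambda_{\le\tilde p}$ and $\widetilde\Lambda_{\ge\tilde p}$ isomorphically onto $\Lambda_{\le p}$ and $\Lambda_{\ge p}$, because the order complexes of the latter are cones. Thus $\widetilde\Lambda$ also has a Serre functor $\nu$. The exact push-down functor
\[
(c_!V)(p):=\bigoplus_{c(\tilde p)=p}V(\tilde p)
\]
satisfies $c_!P_{\tilde p}=P_p$ and $c_!I_{\tilde p}=I_p$, compatibly with the canonical maps attached to relations $\tilde p\le\tilde q$. Hence $c_!$ commutes with $\nu$, and so also with $\nu^{-1}$.

Fix $\tilde q\in\widetilde\Lambda$ over $q$ and an integer $j\ge0$. Put $a=q+j\one$ and $V=H^{nj}(\nu^{-j}P_{\tilde q})$. Then
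\begin{align*}
c_!V&\cong H^{nj}(\nu^{-j}P_q)&&\text{since $c_!$ is exact and commutes with $\nu^{-1}$}\\
&\cong H^0\Phi\OO(a)&&\text{by Lemma~\ref{lem:tilt}(2)}\\
&=\kk_{\Lambda_{\le a}}&&\text{by Lemma~\ref{lem:tilt}(1).}
\end{align*}
So each $p\in\Lambda_{\le a}$ has exactly one lift $\sigma(p)$ at which $V$ is nonzero. For $p\le p'$ in $\Lambda_{\le a}$ the structure map of $c_!V$ is nonzero, which forces $\sigma(p)\le\sigma(p')$. Therefore $\sigma$ is a section of the universal cover over $K(\Lambda_{\le a})$.

Any loop in $K(\Lambda)$ lies in $K(\Lambda_{\le q+j\one})$ for large $j$. It therefore lifts to a closed loop in the universal cover, and is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Part (1) follows from \eqref{eq:cover} and Propositions~\ref{prop:acyclic} and~\ref{prop:pi1}. In (2), the poset $\Lambda$ does not depend on the field, so it is acyclic over $\mathbb Q$ and over every $\mathbb F_\ell$. Hence it is $\ZZ$-acyclic. Being simply connected, it is contractible, and $X_A$ is a $K(M,1)$.
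\end{proof}

\subsection{Line bundle HPAs are toric}
For varieties, the toric hypothesis is automatic. We use the moduli construction of Bergman and Proudfoot \cite{BP08}.

\begin{proposition}\label{prop:toric}
Let $L_1,\dots,L_t$ be an FSEC of line bundles on a smooth complex projective variety $X$. Suppose that its endomorphism algebra $A$ is an HPA. Then $X$ is toric, and the paths of $A$ are scalar multiples of monomials.
\end{proposition}
\begin{proof}
After an inner automorphism, the vertex idempotents are the projections onto the $L_i$. Let $\mathcal M$ be the moduli scheme, possibly non-separated, of $A$-modules of dimension vector $(1,\dots,1)$ with only scalar endomorphisms. Consider the morphism $X\to\mathcal M$ given by $x\mapsto\Hom(\bigoplus L_i,\OO_x)$. By the tilting equivalence it is injective on points and bijective on the tangent spaces $\Ext^1(\OO_x,\OO_x)$. As $X$ is smooth, it is an open immersion.

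The group $H=\Hom(\pi_1X_A,\mathbb C^*)$ acts on $\mathcal M$ by tensoring with rank one local systems. It acts simply transitively on the open set $\mathcal M^\circ$ where every path acts nontrivially, and $\mathcal M^\circ$ contains a general point of $X$. Let $H^0$ be the identity component, a torus. The set $\{h\in H^0:hX\subset X\}$ is a submonoid, and it is open because $X$ is proper. Hence it is all of $H^0$. So $H^0$ acts on $X$, and $X\cap\mathcal M^\circ$ is a free open orbit. The paths are sections which vanish nowhere on this orbit, so they are multiples of monomials.
\end{proof}

\section{Torsion in the geometric realization}

In this section we prove Theorem~\ref{thm:counter}. Line bundles are written additively.

\subsection{Toric varieties from graphs}
Let $\Gamma$ be a finite simple graph with vertex set $V$, edge set $\EE$, and all degrees $d_i\ge2$. For $F\subset\EE$, let $d_i(F)$ be the number of edges of $F$ containing $i$. Set
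\[
Y_0:=\prod_{i\in V}\PP^{d_i-1},
\]
where the $i$th factor has coordinates $x_{i,e}$ indexed by the edges $e\ni i$. Each edge $e=\{i,j\}$ gives a codimension two subvariety $\{x_{i,e}=x_{j,e}=0\}$. Different edges use different coordinates, so these subvarieties meet transversally. Let $\pi\colon Y\to Y_0$ be their successive blow-up. It is a smooth projective toric variety of dimension $y=2|\EE|-|V|$.

Let $H_i$ be the pullback of the $i$th hyperplane class. The invariant prime divisors of $Y$ are the exceptional divisors $E_e$ and the strict transforms $D_{i,e}\sim H_i-E_e$. Write $H_a=\sum a_iH_i$ for $a\in\ZZ^V$, and put $E_F=\sum_{e\in F}E_e$ and $E=E_\EE$. Then $-K_Y=H_d-E$. The intersection $W_F=\bigcap_{e\in F}E_e$ is a smooth projective toric variety if $F$ belongs to the simplicial complex
\[
N:=\{F\subset\EE:\ d_i(F)<d_i\text{ for all }i\},
\]
and is empty otherwise.

Since each center has codimension two, we have
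\begin{equation}\label{eq:push}
R\pi_*\OO(E_F)=\OO_{Y_0}\qquad\text{for all }F\subset\EE.
\end{equation}
For $e=\{i,j\}$ the divisors $D_{i,e}$ and $D_{j,e}$ are disjoint. So every line bundle $\mathcal L$ fits into an exact sequence
\begin{equation}\label{eq:koszul}
0\to\mathcal L-D_{i,e}-D_{j,e}\to(\mathcal L-D_{i,e})\oplus(\mathcal L-D_{j,e})\to\mathcal L\to0 .
\end{equation}

\begin{lemma}\label{lem:vanish}
Suppose that $b_e\ge-1$ for all $e$, and that
\[
a_i-\sum_{e\ni i}\max(b_e,0)>-d_i\qquad\text{for all }i.
\]
Then $\mathcal L=H_a-\sum b_eE_e$ has no higher cohomology, over any field.
\end{lemma}
\begin{proof}
We induct on $\sum\max(b_e,0)$. If it is zero, use \eqref{eq:push} and the K\"unneth formula. Otherwise choose $e$ with $b_e\ge1$. The other three line bundles in \eqref{eq:koszul} have $b_e$ lowered by $1$ or $2$, and each $a_i$, $i\in e$, lowered by at most $1$. They satisfy the hypotheses, so the long exact sequence gives the claim.
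\end{proof}

\subsection{Three exceptional collections}
Define
\begin{align*}
\Theta_0&:=\{H_a+E_F:\ 0\le a_i<d_i-d_i(F)\text{ for all }i\},\\
\Theta_1&:=(\Theta_0\setminus\{0\})\cup\{-K_Y\},\\
\Theta_2&:=\{H_d-\theta:\ \theta\in\Theta_1\}.
\end{align*}
Note that $E=H_d+K_Y$ belongs to $\Theta_2$.

\begin{lemma}\label{lem:three}
Over every field, $\Theta_0$, $\Theta_1$ and $\Theta_2$ are FSECs on $Y$. The bundle $-K_Y$ can be placed last in $\Theta_1$.
\end{lemma}
\begin{proof}
Let $\theta=H_a+E_F$ and $\theta'=H_{a'}+E_{F'}$ lie in $\Theta_0$. Lemma~\ref{lem:vanish} applies to $\theta'-\theta$, since $a_i'-a_i-d_i(F\setminus F')>-d_i$. So $\Theta_0$ is a strong exceptional collection, in any order compatible with the nonzero maps.

Let $\mathcal D$ be the subcategory it generates. We show by induction on $|F|$ that $H_a+E_F\in\mathcal D$ for all $a\in\ZZ^V$. The Koszul complex of the divisors $E_e$, $e\in F$, resolves $(H_a+E_F)|_{W_F}$ by the bundles $H_a+E_{F'}$ with $F'\subset F$. By induction, $H_a+E_F$ lies in $\mathcal D$ if and only if its restriction to $W_F$ does. If $F\notin N$, that restriction is zero. If $F\in N$, the $d_i-d_i(F)$ sections $x_{i,e}$ of $H_i$ with $e\notin F$ have no common zero on $W_F$. Their Koszul complexes generate the restrictions for all $a$ from those with $0\le a_i<d_i-d_i(F)$. This completes the induction. By \eqref{eq:koszul}, $\mathcal D$ now contains every line bundle, so $\Theta_0$ is full.

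All members of $\Theta_0$ are effective, so $0$ can be placed first. Mutating it to the end gives $-K_Y$, up to shift. Thus $\Theta_1$ is a full exceptional collection. It is strong because Lemma~\ref{lem:vanish} applies to $-K_Y-\theta=H_{d-a}-E-E_F$. Finally, $\Theta_2$ is a twist of the collection of dual line bundles.
\end{proof}

\begin{lemma}\label{lem:onepair}
Let $\theta_1\in\Theta_1$ and $\theta_2\in\Theta_2$. Over any field, $\Ext^{>0}(\theta_1,\theta_2)=0$ unless $(\theta_1,\theta_2)=(-K_Y,E)$. For this pair,
\[
\Ext^q(-K_Y,E)\cong\wH_{y-q-1}(N;\kk).
\]
\end{lemma}
\begin{proof}
We have $\theta_2-\theta_1=H_d-\theta-\theta'$ with $\theta,\theta'\in\Theta_1$. There are three cases.

If $\theta=H_a+E_F$ and $\theta'=H_{a'}+E_{F'}$ both lie in $\Theta_0$, then Lemma~\ref{lem:vanish} applies, because
\[
d_i-(a_i+d_i(F))-(a_i'+d_i(F'))\ge2-d_i .
\]
If $\theta=H_a+E_F\in\Theta_0$ and $\theta'=-K_Y$, or vice versa, the bundle is $H_{-a}+E_{\EE\setminus F}$. Lemma~\ref{lem:vanish} applies again.

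If $\theta=\theta'=-K_Y$, the bundle is $K_Y+E$, whose $H^q$ is dual to $H^{y-q}(Y,-E)$. As $E$ has simple normal crossings, there is an exact sequence
\[
0\to\OO(-E)\to\OO_Y\to\bigoplus_{|F|=1}\OO_{W_F}\to\bigoplus_{|F|=2}\OO_{W_F}\to\cdots .
\]
Each nonempty $W_F$ has $R\Gamma(\OO_{W_F})=\kk$. Hence $H^j(Y,-E)=\wH^{j-1}(N;\kk)$.
\end{proof}

\subsection{The counterexample}
Let $X=Y\times\PP^1$, of dimension $n=y+1$, and let
\[
\Theta:=\{\theta\boxtimes\OO:\theta\in\Theta_1\}\cup\{\theta\boxtimes\OO(1):\theta\in\Theta_2\}.
\]

\begin{proposition}\label{prop:example}
Suppose that $N$ is $\kk$-acyclic. Then $\Theta$ is an FSEC on $X$ over $\kk$, and its poset $\Lambda$ satisfies
\[
\wH_q(\Lambda;\ZZ)\cong\bigoplus_{\mathbb N}\wH_{q-n}(N;\ZZ).
\]
\end{proposition}
\begin{proof}
The collection is full and exceptional by Lemma~\ref{lem:three} and the projective bundle theorem. It is strong by Lemma~\ref{lem:onepair} and the K\"unneth formula.

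Let $\Lambda_1,\Lambda_2\subset\ZZ^r$ be the posets of $\Theta_1,\Theta_2$, where $r$ is the number of rays of $Y$. Both are contractible, by Lemma~\ref{lem:three} and Theorem~\ref{thm:main}(2). We have
\[
\Lambda=\bigl(\Lambda_1\times\{(u,v):u+v=0\}\bigr)\cup\bigl(\Lambda_2\times\{(u,v):u+v=1\}\bigr).
\]
The pairs $(u,v)\in\ZZ^2$ with $u+v\in\{0,1\}$ form an infinite zigzag. Put $R=(\Lambda_1\times\{0\})\cup(\Lambda_2\times\{1\})$. Then $K(\Lambda)$ is an infinite chain of copies of $K(R)$, glued alternately along $K(\Lambda_1)$ and $K(\Lambda_2)$. So $\wH_*(\Lambda)=\bigoplus_\ZZ\wH_*(R)$, and it remains to compute the homology of $R$.

Regard the invariant divisor $E$ as an element of $\Lambda_2$. Let $R'$ be obtained from $R$ by deleting the orbit $(E+M)\times\{1\}$, where $M$ is the character lattice of $Y$. For $q\in\Lambda_2$ outside $E+M$, the poset $(\Lambda_1)_{\le q}$ is acyclic over every field, by Lemma~\ref{lem:onepair} and Corollary~\ref{cor:local}(1). So the inclusion $\Lambda_1\to R'$ has $\ZZ$-acyclic lower fibers. By the homology version of Quillen's fiber lemma, $R'$ is $\ZZ$-acyclic.

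We next find the link of $E$ in $R$. We have $\Lambda_2=E+\one-\Lambda_1$, and $\one$ is maximal in $\Lambda_1$ by Lemma~\ref{lem:three}. Thus $E$ is minimal in $\Lambda_2$, and its link is the join
\[
K\bigl((\Lambda_1)_{\le E}\bigr)*K\bigl((\Lambda_2)_{>E}\bigr).
\]
The poset $(\Lambda_2)_{>E}$ is opposite to $(\Lambda_1)_{<\one}$. By Corollary~\ref{cor:local}(2), applied over every field, it has the integral homology of $S^{y-1}$.

The elements of $(\Lambda_1)_{\le E}$ correspond to the monomial sections of $E-\theta$ for $\theta\in\Theta_1$. For $\theta=-K_Y$ there are none, since $K_Y+E$ pushes forward to the class $K_{Y_0}$. For $\theta=H_a+E_F$ we have $H^0(E-\theta)=H^0(Y_0,\OO(-a))$ by \eqref{eq:push}. This is one dimensional if $a=0$ and zero otherwise. Therefore
\[
(\Lambda_1)_{\le E}=\{E_F:\emptyset\ne F\in N\},
\]
which is the face poset of $N$.

The deleted elements are pairwise incomparable, so $K(R)$ is obtained from $K(R')$ by attaching a cone on each of their links. Since $R'$ is acyclic,
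\[
\wH_q(R)\cong\bigoplus_M\wH_{q-1}(N*S^{y-1})\cong\bigoplus_M\wH_{q-n}(N).\qedhere
\]
\end{proof}

It remains to prescribe the homology of $N$. Let $\Ind(\Gamma)$ be the complex of independent sets of $\Gamma$. The following argument is in the spirit of \cite{Cs09}.

\begin{lemma}\label{lem:dual}
$\wH_j(N;\ZZ)\cong\wH_{j-|\EE|+|V|}(\Ind(\Gamma);\ZZ)$.
\end{lemma}
\begin{proof}
For a simplicial complex $\Delta$ on a set $U$, let $\Delta^\vee=\{\sigma:U\setminus\sigma\notin\Delta\}$. Alexander duality says that $\wH_j(\Delta)\cong\wH^{|U|-j-3}(\Delta^\vee)$; see \cite{BT09}.

The complex $N^\vee$ consists of the sets of edges which miss some vertex. It is covered by the simplices $\Delta_i$ spanned by the edges not containing $i$. For $W\subset V$, the simplices $\Delta_i$ with $i\in W$ meet exactly when $V\setminus W$ contains an edge. So the nerve of this cover is $\Ind(\Gamma)^\vee$. Apply the nerve theorem and then duality twice.
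\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We may replace $L$ by a homotopy equivalent complex in which every nonempty face is incomparable with at least two others. Let $\Gamma$ have the nonempty faces as vertices and the incomparable pairs as edges. Then $\Ind(\Gamma)$ is the barycentric subdivision of $L$, so $N$ is $\kk$-acyclic by Lemma~\ref{lem:dual}. By Proposition~\ref{prop:pi1}, $K(\Lambda)$ is the universal cover of $X_A$. Proposition~\ref{prop:example} gives the formula with $s=n+|\EE|-|V|$.

For the last assertion, take $L$ to be a circle with a disc attached by a map of prime degree $\ell\ne\operatorname{char}\kk$.
\end{proof}

\begin{example}
Take $\kk=\mathbb C$ and let $L$ be the six vertex triangulation of $\mathbb{RP}^2$. The graph $\Gamma$ has $31$ vertices and $375$ edges, so $\dim X=720$ and $s=1064$. By the Hurewicz theorem, $\pi_{1065}(X_A)$ is an infinite sum of copies of $\ZZ/2$. The collection is full and exceptional over every field, and is strong exactly when the characteristic is not $2$. We have not tried to minimize the dimension.
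\end{example}

\section{Stratifications and constructible sheaves}

We return to the setting of \S\ref{sec:toric}. Define $f\colon K(\Lambda)\to\Lambda$ by sending each open simplex to its least vertex. The fiber $f^{-1}(p)$ is the open star of $p$ in $K(\Lambda_{\ge p})$. It is contractible and embeds in $X_A$. The images of these fibers are the strata of the tree stratification $S^{tr}$ of \cite[\S4]{FH25}.

Declare the downward closed subsets of $\Lambda$ to be open. Then $f$ is continuous, and $A$-modules are $M$-equivariant sheaves on $\Lambda$. So pullback gives an exact functor $f^*$ from $A$-modules to $Sh_{S^{tr}}(X_A)$. For $B=X_A$, the abelian equivalence below is due to \cite{FH25}.

\begin{proposition}\label{prop:sheaves}
Let $\rho\colon B\to X_A$ be a PL map of compact polyhedra with contractible fibers, and let $S=\rho^{-1}(S^{tr})$. Then the strata of $S$ are contractible, and $\rho^*f^*$ induces an equivalence between finite dimensional $A$-modules and $Sh_S(B)$. Moreover,
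\[
D(A)\cong DSh_S(B)\cong D^b_S(B).
\]
\end{proposition}
\begin{proof}
We first show that $f^*$ is fully faithful on derived categories. Both the projectives and the injectives generate $D(A)$, so it suffices to compare derived maps from a projective to an injective.

Let $\varpi\colon K(\Lambda)\to X_A$ be the covering and put $U_p=f^{-1}(\Lambda_{\le p})$. The projective at $\mu(p)$ is sent to $\varpi_!\kk_{U_p}$. The injective at $w\in\Theta$ is sent to a sheaf whose pullback along $\varpi$ is $\bigoplus_{\mu(q)=w}\kk_{K(\Lambda_{\ge q})}$. By adjunction, the derived maps between these two sheaves are
\[
\bigoplus_{\mu(q)=w}H^*\bigl(U_p\cap K(\Lambda_{\ge q});\kk\bigr).
\]
The intersection deformation retracts onto $K([q,p])$, which is a cone if $q\le p$ and is empty otherwise. So only $H^0$ is nonzero, and restriction to the stalk at $p$ identifies it with the space of module maps. This proves the claim.

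By proper base change $R\rho_*\rho^*\cong\mathrm{id}$, so $\rho^*f^*$ is fully faithful as well. The preimage of each stratum is contractible by the Vietoris--Smale theorem \cite{Sm57}. Hence $D^b_S(B)$ is generated by the constant sheaves on the strata, extended by zero. These are the images of the simple modules, so $D(A)\cong D^b_S(B)$. Since $\rho^*f^*$ is exact and faithful on modules, this equivalence identifies the standard hearts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $B=\TT^n\times\mathbb D^m$, where $m\ge3$ and $n+m\ge\max(6,2\dim X_A+1)$. By general position, a homotopy equivalence $X_A\to B$ is homotopic to a PL embedding in the interior of $B$, of codimension at least $3$. Let $B'$ be a regular neighborhood of its image and $W$ the closure of $B\setminus B'$.

By general position, the inclusions of $\partial B'$, $\partial B$ and $W$ in $B$ induce isomorphisms on $\pi_1$. Excision on universal covers shows that $\partial B'\to W$ is a homotopy equivalence. Poincar\'e--Lefschetz duality gives the same for $\partial B\to W$. So $W$ is an $h$-cobordism of dimension at least $6$. The Whitehead group of $\ZZ^n$ vanishes \cite{BHS64}, so $W$ is a product by the $s$-cobordism theorem \cite{RS72}.

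Consequently $B$ collapses onto $X_A$. Each elementary collapse is realized by a PL retraction whose fibers are points or arcs. Their composite is a PL map $\rho\colon B\to X_A$ with contractible fibers. Now apply Proposition~\ref{prop:sheaves} to $\rho$ and to the identity of $X_A$, together with the tilting equivalence $D(\XX)\cong D(A)$.
\end{proof}

\begin{example}\label{ex:disc}
Between sheaves constructible for a triangulation of $\TT^n$, the groups $\Ext^i$ vanish for $i>n$. Indeed, they can be computed over the face poset \cite[Theorem 8.1.11]{KS90}, whose chains have length at most $n$. So a stratification of $\TT^n$ by unions of open simplices can satisfy the conclusion of Proposition~\ref{prop:sheaves} only if $A$ has global dimension at most $n$.

This can fail, as observed in \cite[\S6]{FH25} for $\mathbb F_3$. For another example, take the FSEC $\OO,\OO(1,0),\OO(3,1),\OO(4,1)$ on $\PP^1\times\PP^1$. The injective module at $\OO(4,1)$ corresponds to $\OO(2,-1)[2]$, and
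\[
\Ext^3(\OO(2,-1)[2],\OO)=H^1(\OO(-2,1))\neq0 .
\]
\end{example}

\section{Cellular resolution}

We read cellular differentials on the cover, as Bayer and Sturmfels do for lattice ideals \cite{BS98}.

\begin{definition}
A \newterm{labeled complex} is a CW complex $Z$ with a free cellular $M$-action having finitely many orbits of cells, together with an equivariant labeling of the cells by closed intervals of $\Lambda$. We require that, for each interval $\lambda$, the cells with label contained in $\lambda$ form a subcomplex $Z_\lambda$.
\end{definition}

A labeled complex defines a complex of projective $A$-bimodules. An orbit of $j$-cells with label $[t,h]$ contributes $Ae_{\mu(t)}\otimes e_{\mu(h)}A$ in degree $j$. A face with label $[t',h']$ contributes its incidence number times $x^{t'-t}\otimes x^{h-h'}$ to the differential. The graded piece of this complex at a pair $p\le q$ is the cellular chain complex of $Z_{[p,q]}$. So if every $Z_\lambda$ is $\kk$-acyclic, we obtain a resolution of $A$, which we call \newterm{cellular} and \newterm{supported on} $Z/M$.

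Let $Z_{\partial\lambda}\subset Z_\lambda$ consist of the cells whose label is a proper subinterval of $\lambda$. The resolution is minimal exactly when every complex $C_*(Z_\lambda,Z_{\partial\lambda};\kk)$ has zero differential.

The next proof adapts the classical construction of minimal cell structures on simply connected spaces \cite[\S4.C]{Hat02}. This is possible because the boundary of an interval is a suspension.

\begin{theorem}\label{thm:cell}
There is a labeled complex $Z$ which gives the minimal bimodule resolution of $A$. It admits an equivariant map $g\colon Z\to K(\Lambda)$ inducing an equivalence of fundamental groupoids and an isomorphism on $\kk$-homology.
\end{theorem}
\begin{proof}
We build $Z_\lambda$ and $g$ by induction on the cardinality of $\lambda$. We arrange that $Z_\lambda$ is simply connected and $\kk$-acyclic, and that $g(Z_\lambda)\subset K(\lambda)$. Since $M$ acts freely on intervals, we may make choices for one interval in each orbit and translate them. For $\lambda=[p,p]$, take a single vertex.

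Let $\mathcal J$ be a finite set of intervals which have already been treated, closed under passing to subintervals. Then
\begin{equation}\label{eq:compare}
g\colon\bigcup_{\lambda\in\mathcal J}Z_\lambda\to\bigcup_{\lambda\in\mathcal J}K(\lambda)
\end{equation}
induces an equivalence of fundamental groupoids and an isomorphism on $\kk$-homology. To see this, induct on $|\mathcal J|$. Remove a maximal $\lambda$, and apply the van Kampen and Mayer--Vietoris theorems. The overlap corresponds to the smaller family of proper subintervals of $\lambda$, and both $Z_\lambda$ and $K(\lambda)$ are simply connected and $\kk$-acyclic.

Now let $\lambda=[p,q]$ with $p<q$. If the open interval $(p,q)$ is empty, then $Z_{\partial\lambda}$ is two points, which we join by an edge. Otherwise, \eqref{eq:compare} compares $Z_{\partial\lambda}$ with $K([p,q))\cup K((p,q])$, the suspension of $K((p,q))$. Hence $Z_{\partial\lambda}$ is connected with free fundamental group. Attach $2$-cells along a free basis. The result is simply connected, and its $\kk$-homology in degrees at least $2$ is unchanged.

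Suppose that the complex $Z'$ built so far is not $\kk$-acyclic, and let $j\ge2$ be least with $H_j(Z';\kk)\ne0$. Its reduced integral homology groups in lower degrees are finite, of order invertible in $\kk$. By the Hurewicz theorem modulo the Serre class of such groups \cite{Se53}, the image of $\pi_j(Z')$ spans $H_j(Z';\kk)$. Attach $(j+1)$-cells along cellular maps representing a basis. This kills $H_j(Z';\kk)$ and changes no other $\kk$-homology group. After finitely many steps we obtain $Z_\lambda$. Give all new cells the label $\lambda$, and extend $g$ over them using the contractibility of $K(\lambda)$.

The number of new $(j+1)$-cells is
\[
\dim\wH_j(Z_{\partial\lambda};\kk)=\dim H_{j+1}(Z_\lambda,Z_{\partial\lambda};\kk).
\]
So the relative cellular complex has zero differential, and the resolution is minimal. The assertion about $g$ follows from \eqref{eq:compare} by passing to the limit over $\mathcal J$.
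\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
By Theorem~\ref{thm:cell} and Propositions~\ref{prop:acyclic} and~\ref{prop:pi1}, the complex $Z$ is simply connected and $\kk$-acyclic. The resolution is supported on $Z/M$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:cell} uses only that a group acts freely on a poset with finitely many orbits of intervals. It therefore applies, over any field, to every HPA whose path category embeds in its fundamental groupoid. For these algebras, the shellability assumed in \cite[Theorem 1.3]{FH25} is not needed for the existence of a minimal cellular resolution. We make no claim about Koszulity, which can fail and is characterized in \cite{FL24}.
\end{remark}

We leave open whether the obstruction in Example~\ref{ex:disc} is the only one. The question is close to the conjecture of Craw and Quintero V\'elez on toric cell complexes \cite{CQV12}.

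\begin{question}
Suppose that $\Theta$ is an FSEC over every field and that $A$ has global dimension $n$ over every field. Can one take $m=0$ in Theorem~\ref{thm:main}(3)?
\end{question}

\end{document}
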